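# A single-copy protocol for observers near the boundary to extract the bulk state in quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider observers near the boundary of global AdS who have access to a time band of width $\epsilon$, a quantum memory, and measurements of the total energy with AdS-scale resolution. We show that they can move one copy of an unknown bulk state of energy at most $\Lambda$ into their memory, together with its entanglement with other systems. For a scalar of dimension $\Delta$, at leading order in the gravitational coupling, the protocol uses only couplings linear in the field. It attains error $\delta$ with a number of measurements that is polynomial in $\Lambda$ and scales as $\epsilon^{-(2\Delta-d+1)}/\delta$. We prove that this scaling is optimal among protocols that keep the bulk at low energy. We also prove that protocols which only test for the vacuum, such as that of Chowdhury, Papadoulaki and Raju, have a cost exponential in $\Lambda$. A second version of our protocol applies to interacting theories at any finite energy, with a cost controlled by a single emission probability.

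## 1 Introduction

Chowdhury, Papadoulaki and Raju [1], building on [2, 3], showed that observers confined to a short time band near the boundary of global AdS can identify a low-energy pure state of the bulk. Their observers apply a simple unitary, measure the energy through the asymptotic metric, and count how often the answer is zero. Repeating this on many copies yields the overlaps of the state with a basis. The number of copies was not estimated.

Later work showed that boundary correlators also determine mixed states [4] and extended the protocol to flat space [5]. Its efficiency has been questioned. Giddings argued that the signals, and any transfer of entanglement, are exponentially small in the distance to the observers [6]. Geng, Jafferis, Shrivastava and Tata stressed that such protocols need exponentially many measurements, and asked what can be done with one copy [7]. They gave an efficient protocol that *detects* a bulk excitation.

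In this paper we show that one copy is enough to *extract the entire quantum state*, and we determine the cost.

The idea can be seen with one particle in the lowest mode $a$, of frequency $\Delta$. A boundary field smeared over the band has the form $X=c(a+a^\dagger)+\ldots$, where the dots are higher modes. The observers prepare an oscillator $b$ of frequency $\Delta$ in its ground state and repeat two steps.

1. They act with $\exp[\theta X(b^\dagger-b)/c]$, for small $\theta$.
2. They measure the combined energy of the bulk and the oscillator.

The only part of the exponent that conserves this energy is $\theta(ab^\dagger-a^\dagger b)$. The other terms change the measured energy, with probability $O(\theta^2)$ per round, while the conserving term accumulates in the amplitude. After $K=\pi/2\theta$ rounds the particle has moved into the oscillator, except with probability $O(1/K)$.

We establish four results.

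1. An explicit protocol transfers every state of energy at most $\Lambda$, including superpositions of different energies, in a number of rounds polynomial in $\Lambda$, $1/\epsilon$ and $1/\delta$.
2. A variant works without a Fock space and without resolving individual excited levels.
3. The dependence of the first protocol on $\epsilon$ and $\delta$ is optimal for protocols that stay at low energy.
4. There are two orthogonal states that our protocol separates with one copy, but for which a class of protocols containing that of [1] needs $e^{\Omega(\Lambda)}$ copies.

The closest precursor is Marolf's set of thought experiments [8]. One of them applies $e^{iH\tau}$ for a chosen $\tau$, which gives access to boundary operators at other times (see also [9]). Another uses energy measurements, but needs interference, postselection and many copies. A third drains the bulk into a quantum computer, over a time long enough for causal contact. Our protocols use $H$ only through measurements with classical outcomes, stay in the band, and succeed on one copy with probability close to one.

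We also borrow several tools from quantum information theory. These are Zeno dynamics [10], the use of a reference system to protect coherence [11], and the downloading of a state by relaxation to a pure fixed point [12]. The lower bounds follow the pattern of [13] and [14].

Section 2 states the rules and section 3 gives the protocols. Section 4 proves the lower bounds, using estimates derived in the appendices. Section 5 discusses implications and limitations.

## 2 Setup

We work in global AdS$_{d+1}$ of unit radius, with $d\ge2$. Except in section 3.3, we follow [1] in describing the low-energy states by a Fock space, with gravity entering only by making $H$ measurable at the boundary. We treat one scalar of dimension $\Delta=d/2+\nu$, with $\nu\ge0$, so that $\Delta\geq 1$.

Label real spherical harmonics by $s=(\ell,m)$. The components of the boundary field are

$$
O_s(t)=\sum_{n\ge0}\sqrt{G_{n\ell}}\,\big(a_{ns}e^{-i\omega_{n\ell}t}+\text{h.c.}\big),\qquad \omega_{n\ell}=\Delta+2n+\ell ,
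\tag{1}
$$

where, from Appendix A of [1],

$$
G_{n\ell}\propto\frac{\Gamma(n+\ell+\frac d2+\nu)}{\Gamma(n+\ell+\frac d2)}\,\frac{\Gamma(n+1+\nu)}{\Gamma(n+1)} .
$$

The ratio $\Gamma(y+\nu)/\Gamma(y)$ is nondecreasing and comparable to $y^\nu$ for $y\geq1$. So $G_{n\ell}$ is nondecreasing in $n$, and

$$
C^{-1}(n+1)^{2\nu}\le G_{n\ell}\le C\,\omega_{n\ell}^{2\nu}.
\tag{2}
$$

Throughout, $C$ denotes a positive constant that depends only on $d$ and $\Delta$ and may change from line to line. We write $\Pi_\Lambda$ for the projector onto $H\le\Lambda$ and $\mathcal H_\Lambda$ for its range. We take $\Lambda\ge\Delta$ to be an integer. At most $\Lambda^d$ modes have frequency at most $\Lambda$.

### 2.1 Task of the observers

The observers receive one copy of an unknown state $|g\rangle\in\mathcal H_\Lambda\otimes\mathcal H_{\rm ref}$. They cannot access the reference system, whose presence accounts for mixed bulk states. They must produce an output register containing a copy of the space $\mathcal H_\Lambda$, and they may reject a run.

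Let $F$ be the probability that the run is accepted *and* that a subsequent test would find the output and the reference in the state $|g\rangle$. The task is to achieve

$$
F\ge1-\delta\quad\text{for every }|g\rangle .
\tag{3}
$$

Rejected runs count as failures, so there is no postselection.

High-energy tails are harmless. A state with weight $\tau$ above $\Lambda$ is at trace distance $\sqrt\tau$ from its normalized truncation. The truncation is therefore delivered with probability at least $1-\delta-\sqrt\tau$.

### 2.2 Abilities and limitations of the observers

As in [8], the observers share a laboratory, within which they may perform any quantum operation.

#### 2.2.1 Allowed manipulations

A *band unitary* is a unitary built from laboratory operators and from the boundary operators with $|t|\le\epsilon/2$. These boundary operators can be rewritten as bulk fields on the annulus $r>\cot(\epsilon/2)$ of the slice $t=0$ [1, 15]. A band unitary is thus an impulsive operation on this annulus, and we allow the observers to apply many of them in succession.

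#### 2.2.2 Allowed measurements

The observers may make an ideal projective measurement of

$$
\lfloor H+H_{\rm lab}\rfloor ,
\tag{4}
$$

the total energy in bins of unit width. If the laboratory is outside the spacetime, this means coupling one pointer to both terms.

The energy resolution is of the same order as in [1]. We use three things that the protocol of [1] does not need: a quantum memory, the state left behind by the measurement, and repeated access to the annulus. Our lower bounds grant all three to the competing protocols.

## 3 Protocol to extract the state

### 3.1 The main idea

Measuring the energy would ordinarily destroy coherence between energy levels. We prevent this with a clock. Let $H_{\rm lab}=H_{\rm mem}+x$, where $H_{\rm mem}\geq0$ is the energy of the memory and $x\in[0,L)$ is the energy of the clock, with $L>\Lambda$ an integer. The memory starts at zero energy. The clock starts with the constant wavefunction $L^{-1/2}$.

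Both of our protocols have the following form.

1. Measure (4) and call the result $k$. Reject unless $\Lambda\le k\le L-1$.
2. In each of $K$ rounds, apply a band unitary $e^{-i\theta V}$ that couples the field to the memory, and measure (4) again. Reject if the result is not $k$.
3. Apply a decoding unitary in the laboratory.

**The first measurement.** Let $|g_E\rangle$ be the component of $|g\rangle$ with energy $E$. For an accepted $k$ and $0\le E\le\Lambda$, the interval $[k-E,k+1-E)$ lies inside $[0,L)$. So step 1 acts as

$$
|g\rangle\ \mapsto\ L^{-1/2}\sum_E|g_E\rangle\otimes|\mathbf 1_{[k-E,\,k+1-E)}\rangle ,
\tag{5}
$$

where the last factor is the clock wavefunction. This map is $L^{-1/2}$ times an isometry, so an accepted outcome reveals nothing about $|g\rangle$. Step 1 is passed with probability $1-\Lambda/L$.

**The later measurements.** Step 2 conserves $x$. At fixed $x$, the outcome $k$ corresponds to the projector $P$ onto

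$$
k-x\le H+H_{\rm mem}<k+1-x .
\tag{6}
$$

By (5), only values with $k-x\le\Lambda$ are populated. Hence $P\le\widehat\Pi$, where $\widehat\Pi$ projects onto $H+H_{\rm mem}<\Lambda+1$. In particular, the bulk energy is below $\Lambda+1$ after every measurement of an accepted run.

Suppose that $\|V\widehat\Pi\|\le v$ in every round. For real $y$ we have $e^{-iy}=1-iy+y^2r(y)$ with $|r(y)|\le\frac12$. Therefore

$$
Pe^{-i\theta V}P=P-i\theta PVP+\theta^2(VP)^\dagger\, r(\theta V)\,(VP).
$$

The same expansion holds with $V$ replaced by $PVP$. Subtracting the two gives

$$
\big\|Pe^{-i\theta V}P-e^{-i\theta PVP}P\big\|\le\theta^2v^2 .
\tag{7}
$$

We call $e^{-i\theta PVP}$ the *ideal* evolution. Both operators in (7) are contractions, so errors add over rounds. Different values of $k$ and $x$ are orthogonal. The accepted part of the full state therefore differs in norm from its ideal counterpart by at most $K\theta^2v^2$.

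Suppose that, for each accepted $k$, the ideal evolution followed by decoding delivers $|g\rangle$ with probability at least $1-\mu$. Then $\sqrt F\ge\sqrt{(1-\Lambda/L)(1-\mu)}-K\theta^2v^2$, and so

$$
F\ \ge\ 1-\frac\Lambda L-\mu-2K\theta^2v^2 .
\tag{8}
$$

It remains to choose $V$.

### 3.2 Details of the protocol

**Result 1.** *For any $\epsilon>0$ and $0<\delta<1$, the task (3) can be accomplished with a coupling linear in the boundary field and with $K+1$ measurements of (4), where*

$$
K\le\frac{C}{\delta}\,\Lambda^{d+2}\,\max(\Lambda,1/\epsilon)^{2\nu+1}.
\tag{9}
$$

#### 3.2.1 The coupling

The memory has one oscillator $b_{ns}$ of frequency $\omega_{n\ell}$ for each mode with $\omega_{n\ell}\le\Lambda$. We call these the low modes.

Fix a smooth, even, nonnegative function $f_0$ with unit integral and support in $[-\frac12,\frac12]$. Let $\sigma=\min(\epsilon,1/\Lambda)$ and $\hat f(\omega)=\int f(t)e^{i\omega t}dt$. Define

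$$
X_s=\int\frac{dt}{\sigma}f_0(t/\sigma)\,O_s(t)=\sum_nc_{n\ell}(a_{ns}+a_{ns}^\dagger),\qquad c_{n\ell}=\sqrt{G_{n\ell}}\,\hat f_0(\sigma\omega_{n\ell}).
\tag{10}
$$

The $c_{n\ell}$ are real. For a low mode, $\hat f_0(\sigma\omega_{n\ell})\ge\cos\frac12$, so $c_{n\ell}\ge1/C$. Every round uses

$$
V=\sum_sX_s\sum_{n:\ \omega_{n\ell}\le\Lambda}\frac{i\,(b_{ns}^\dagger-b_{ns})}{c_{n\ell}},\qquad\theta=\frac{\pi}{2K}.
\tag{11}
$$

This is a real polynomial in commuting self-adjoint operators, so it is self-adjoint.

#### 3.2.2 The ideal evolution

The terms $a^\dagger b^\dagger$ and $ab$ in (11) change $H+H_{\rm mem}$ by at least $2\Delta\ge2$ in magnitude. The terms $a_{ns}b_{n's}^\dagger$ and their conjugates change it by $\pm2(n'-n)$. The window (6) has unit width, so only the terms with $n=n'$ survive:

$$
PVP=V_0P,\qquad V_0=i\sum_{\rm low}\big(a_{ns}b_{ns}^\dagger-a_{ns}^\dagger b_{ns}\big).
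$$

The operator $V_0$ commutes with $P$, is independent of $k$ and $x$, and annihilates the joint vacuum. For each low mode,

$$
e^{-i\alpha V_0}a^\dagger e^{i\alpha V_0}=a^\dagger\cos\alpha+b^\dagger\sin\alpha .
$$

After $K$ rounds $\alpha=\pi/2$. Each $|g_E\rangle$ in (5) is then in the memory, and the bulk is in its vacuum.

To decode, the observers apply the shift $x\to x+H_{\rm mem}$ modulo $L$. This turns every clock factor in (5) into $|\mathbf 1_{[k,k+1)}\rangle$. The clock decouples, and the memory and reference are left exactly in $|g\rangle$. Thus $\mu=0$.

#### 3.2.3 The cost

Since $\hat f_0$ decreases faster than any power, (2) gives, uniformly in $\ell$,

$$
\sum_nc_{n\ell}^2\le C\sigma^{-2\nu}\sum_n(1+2\sigma n)^{-2}\le C\sigma^{-2\nu-1}.
\tag{12}
$$

Write $V=i\sum_{\alpha\beta}M_{\alpha\beta}(a_\alpha+a_\alpha^\dagger)(b_\beta^\dagger-b_\beta)$. Here $\beta$ is a low mode, $M_{\alpha\beta}=c_\alpha/c_\beta$ if the two modes have the same $s$, and $M_{\alpha\beta}=0$ otherwise. By (12), the Hilbert–Schmidt norm obeys $\|M\|_2^2\le C\Lambda^d\sigma^{-2\nu-1}$.

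Each of the four types of term in $V$ shifts the particle numbers $(N_a,N_b)$ by a fixed amount. By Cauchy–Schwarz, its norm on a sector of fixed particle numbers is at most $\|M\|_2\sqrt{(N_a+1)(N_b+1)}$. On the range of $\widehat\Pi$ we have $N_a+N_b\le\Lambda+1$. So we may take

$$
v=2(\Lambda+3)\|M\|_2,\qquad v^2\le C\Lambda^{d+2}\sigma^{-2\nu-1}.
$$

Choose $L=\lceil2\Lambda/\delta\rceil$ and $K=\lceil\pi^2v^2/\delta\rceil$. Then (8) gives $F\ge1-\delta$, which proves Result 1.

Several scalars are handled by including the species in the label $s$. Global symmetries are therefore no obstacle.

### 3.3 Interacting theories

We now drop the Fock space, and $\Lambda$ may be any positive integer. We assume that the exact Hamiltonian $H\geq0$ can be measured as in (4), has finitely many states below any energy, and has a unique vacuum of zero energy. We take the gap to be at least $1$. If it is smaller, we use it as the unit of energy.

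Let $X_1,\ldots,X_S$ be bounded Hermitian band operators. Boundedness costs nothing, since truncating a smeared field at large eigenvalues changes its action on $\mathcal H_{\Lambda+1}$ arbitrarily little. With $P_I$ the spectral projectors of $H$, define

$$
w^2=\sum_s\|X_s\Pi_{\Lambda+1}\|^2,\qquad
\gamma=\frac1{w^2}\ \inf_{0<E\le\Lambda}\ \inf_{\psi}\ \sum_s\big\|P_{[0,E)}X_s\psi\big\|^2 ,
\tag{13}
$$

where $\psi$ runs over unit vectors with energy in $[E,E+1)$. The number $\gamma\le1$ measures how readily these operators lower the energy of an excited state.

**Result 2.** *If $\gamma>0$, the task (3) can be accomplished with couplings linear in the $X_s$ and*

$$
K=O\!\left(\frac{\Lambda\,(\Lambda+\log(1/\delta))^2}{\gamma^2\,\delta}\right),
\tag{14}
$$

*where the implied constant is numerical.*

The memory now consists of $R$ registers. Each has a blank state $|\varnothing\rangle$ of energy zero and states $|s,j\rangle$ of energy $j=1,\ldots,\Lambda$. The protocol has $R$ stages of $K_1$ rounds each. Every stage uses a fresh register and the coupling

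$$
V=T+T^\dagger,\qquad T=\sum_{s,j}X_s\otimes|s,j\rangle\langle\varnothing|,\qquad\theta=\frac{\pi}{2wK_1}.
$$

Both $T\Pi_{\Lambda+1}$ and $T^\dagger\Pi_{\Lambda+1}$ have norm at most $\sqrt\Lambda\,w$. They act on orthogonal subspaces and have orthogonal ranges, so we may take $v=\sqrt\Lambda\,w$.

**One ideal stage.** Fix $k$ and $x$. If the memory has energy $k-h$, then (6) places the bulk energy in $I_h=[h-x,h+1-x)$. Call $y=h-\lfloor x\rfloor$ the height. It is an integer between $0$ and $\Lambda$. Because of the gap, the only state of height zero is the vacuum.

Let $A=PTP$. On states with a blank fresh register and bulk energy in $I_h$,

$$
A^\dagger A=\sum_sP_{I_h}X_s\,P_{[0,\,h-x)}\,X_sP_{I_h},
$$

because the windows $I_{h-1},\ldots,I_{h-\Lambda}$ cover all lower energies. For $y\ge1$, (13) shows that the spectrum of this operator lies in $[\gamma w^2,w^2]$. For $y=0$ it vanishes.

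The ideal stage is $\exp[-\frac{i\pi}{2w}(A+A^\dagger)]$. The amplitude for the register to stay blank is $\cos(\frac\pi{2w}\sqrt{A^\dagger A})$. Since $\sin(\pi u/2)\ge u$ on $[0,1]$, the register is excited with probability at least $\gamma$ whenever $y\geq1$. The height then falls by at least one, and otherwise it is unchanged.

**Convergence.** A stage conserves the energies of all earlier registers, so the successive heights have a joint probability distribution. In each stage the expectation of $2^y-1$ is multiplied by at most $1-\gamma/2$. For

$$
R=\big\lceil\tfrac2\gamma\big(\Lambda+\log\tfrac1\mu\big)\big\rceil ,
$$

the bulk therefore ends in the vacuum except with probability at most $2^\Lambda e^{-\gamma R/2}\le\mu$. This holds for every input and every $x$.

**Decoding.** For each accepted $k$, the normalized map (5) followed by the ideal evolution is an isometry $J_k$ from $\mathcal H_\Lambda$ to the bulk and the laboratory. The map $M_k=\langle0|J_k$ takes values in the laboratory alone, and we have shown that $M_k^\dagger M_k\ge1-\mu$.

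Write $M_k=W_k|M_k|$, with $W_k$ an isometry. The observers apply a laboratory unitary that inverts $W_k$ on its range. The amplitude to deliver $|g\rangle$ with the bulk in the vacuum is $\langle g|\,|M_k|\,|g\rangle\ge\sqrt{1-\mu}$.

Finally, take $\mu=\delta/3$, $L=\lceil3\Lambda/\delta\rceil$ and $K_1=\lceil3\pi^2\Lambda R/2\delta\rceil$. Then (8) gives $F\ge1-\delta$, and $K=RK_1$ obeys (14). This proves Result 2.

We add two comments on $\gamma$.

1. Suppose that the vacuum is cyclic for the band operators, as argued in [1, 2]. Then finitely many vectors $\Pi_{\Lambda+1}X_s|0\rangle$ span $\mathcal H_{\Lambda+1}$. The sum in (13) is at least $\sum_s|\langle0|X_s|\psi\rangle|^2$, which is then bounded away from zero. So single-copy extraction is possible at *every* finite energy, however dense the levels are.
2. In the Fock space, use the operators (10) with $\Lambda$ replaced by $\Lambda+1$. The sum in (13) equals $\sum c_{n\ell}^2\|a_{ns}\psi\|^2\ge1/C$, and (12) gives $1/\gamma\le C\Lambda^d\sigma^{-2\nu-1}$.

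## 4 Limits on other protocols

We return to the Fock space and give the observers more power. An *energy operation* is any unitary $\sum_EP_E\otimes M_E$, where $P_E$ projects onto energy $E$ and the $M_E$ are laboratory unitaries. A general protocol alternates arbitrary band unitaries with energy operations, and ends with a measurement in the laboratory. Intermediate measurements and feedback are included by storing their records in the laboratory. The time translations used in [8] are also included.

We need one estimate. Smearing (1) with real functions $f_s$ gives the operator $\Phi(c)=a^\dagger(c)+a(c)$, where $c$ is the one-particle vector with components $\sqrt{G_{n\ell}}\hat f_s(\omega_{n\ell})$. Let $\mathcal C$ be the closed *real* span of the vectors obtained from the band. Let $Q$ be the orthogonal projector onto $\mathcal C$ for the inner product ${\rm Re}\langle\cdot,\cdot\rangle$.

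The displacement operator $D(z)=e^{a^\dagger(z)-a(z)}$ shifts $\Phi(c)$ by $2\,{\rm Re}\langle c,z\rangle$. So $D(z-Qz)$ commutes with every band operator. Appendix A shows that, for $z$ in the span of the modes with frequency at most $\Lambda'$ and for small $\epsilon$,

$$
\|Qz\|\le\eta\|z\|,\qquad\eta^2=C'\epsilon^{2\nu+1}.
\tag{15}
$$

Constants denoted by $C'$ may depend on $\Lambda'$ as well as on $d$ and $\Delta$.

### 4.1 Protocols that stay at low energy

We say that a protocol *stays below* $\Lambda'$ if $\Pi=\Pi_{\Lambda'}$ is tested after every band unitary and the run is rejected when the test fails. For $\Lambda'=\Lambda+1$, such tests do not affect the accepted runs of section 3.

**Result 3.** *Fix $\Lambda'\ge\Lambda$. For all sufficiently small $\epsilon$ and $\delta$, a protocol that stays below $\Lambda'$ and accomplishes (3) with $K$ band unitaries has*

$$
K\ge\frac{1}{C'\,\delta\,\epsilon^{2\nu+1}} .
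\tag{16}
$$

At fixed $\Lambda$, this matches (9) up to a constant factor.

To prove it, let $a$ be the lowest mode and consider the input

$$
|g\rangle=\tfrac1{\sqrt2}\big(|0\rangle|{\uparrow}\rangle_{\rm ref}+a^\dagger|0\rangle|{\downarrow}\rangle_{\rm ref}\big).
$$

Set $Y=(-1)^{a^\dagger a}\Pi$ and $Z=Y\sigma_z^{\rm ref}$. Initially $\langle Z\rangle=1$, and every energy operation commutes with $Z$. Appendix B constructs a Hermitian bulk operator $B$ that commutes with all band operators and satisfies

$$
\Pi B\Pi=Y,\qquad\|(1-\Pi)B\Pi\|\le C'\eta,\qquad\|B\|\le C' .
\tag{17}
$$

Let $\Psi=\Pi\Psi$ be the unnormalized surviving state before the $r$-th band unitary $U$. Write $U\Psi=\Psi'+\lambda_r$, with $\Psi'=\Pi U\Psi$. Since $U$ commutes with $B\sigma_z$,

$$
\langle\Psi|Z|\Psi\rangle-\langle\Psi'|Z|\Psi'\rangle=2\,{\rm Re}\langle\lambda_r|B\sigma_z|\Psi'\rangle+\langle\lambda_r|B\sigma_z|\lambda_r\rangle .
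$$

By (17), the right side is at most $C'(\eta\|\lambda_r\|+\|\lambda_r\|^2)$. The probability that some test fails is $\sum_r\|\lambda_r\|^2\le\delta$. Summing over $r$ and using Cauchy–Schwarz gives

$$
1-\langle Z\rangle_{\rm final}\le C'\big(\eta\sqrt{K\delta}+\delta\big).
\tag{18}
$$

By (3), the final vector is within $\sqrt\delta$ of a vector in which the reference is maximally entangled with the output. In such a vector the reference is uncorrelated with the bulk and $\langle\sigma_z\rangle=0$. So $\langle Z\rangle_{\rm final}\le3\sqrt\delta$. For small $\delta$, (18) then forces $\eta\sqrt{K\delta}\ge1/C'$, which is (16).

The same argument shows that gravity is essential, even though the input is promised to have low energy. Without energy operations or tests, the whole protocol is one band unitary, and $\langle B\sigma_z\rangle=1$ is conserved. The task would require $\langle B\sigma_z\rangle\le3\|B\|\sqrt\delta$, which is impossible for small $\delta$.

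### 4.2 Protocols with restricted energy measurements

Our protocol resolves nonzero energies, and it measures the same copy many times. We now examine what happens without these features.

Let $a_1,a_2$ be two of the $\ell=1$ modes of frequency $\Delta+1$. Let $n=\lfloor\Lambda/(\Delta+1)\rfloor\geq1$, and define

$$
|n_i\rangle=\frac{(a_i^\dagger)^n}{\sqrt{n!}}|0\rangle,\qquad|g_\pm\rangle=\frac{|n_1\rangle\pm|n_2\rangle}{\sqrt2},\qquad\zeta^2=\sqrt n\,e^{1-n/2}.
$$

The states $|g_\pm\rangle$ are orthogonal, so Result 1 distinguishes them with one copy. Let $p_\pm$ be the probability that some other protocol, acting jointly on $m$ copies of $|g_\pm\rangle$, returns a given answer. We do not limit the energy that it injects.

**Result 4.**

*(a) Suppose that the energy operations only distinguish the vacuum from its complement, and that there are $q$ of them in total. For $\epsilon$ below a constant that depends only on $d$ and $\Delta$,*

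$$
|p_+-p_-|\le2m\zeta^2+12\,q\,\zeta .
\tag{19}
$$

*(b) Let $\Delta$ be an integer. Suppose that each copy undergoes at most $K$ energy operations, with $(2K+1)\epsilon\le1/(2\Delta)$, and that these do not distinguish among energies at or above an integer $E_*$. Then*

$$
|p_+-p_-|\le2m\,(2E_*+1)^{2K}\zeta^2 .
\tag{20}
$$

**An overlap bound.** Let $A$ be built from band and laboratory operators, with $\|A\|\le1$. We suppress arbitrary unit vectors of the laboratory on both sides of matrix elements. Let $|z\rangle=D(z)|0\rangle$, with $z$ in the span of our two modes, and suppose that $\|Qz\|^2\le\frac12\|z\|^2$ on this span.

Given $z$ and $z'$, put $y=-i(z-z')$ and $u=y-Qy$. Then $\|u\|^2\ge\frac12\|z-z'\|^2$. The operator $\Phi=\Phi(iu)$ generates $D(tu)$, so it commutes with $A$. In $|z\rangle$ and $|z'\rangle$ it is Gaussian with variance $\|u\|^2$, and the first mean exceeds the second by $2\,{\rm Re}\langle u,y\rangle=2\|u\|^2$. Hence

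$$
|\langle z|A|z'\rangle|\le\big\|e^{-\Phi/2}|z\rangle\big\|\,\big\|e^{\Phi/2}|z'\rangle\big\|=e^{-\|u\|^2/2}\le e^{-\|z-z'\|^2/4}.
$$

With $e_i$ the unit vector of mode $i$, we have

$$
|n_i\rangle=\Big(\frac{e^nn!}{n^n}\Big)^{1/2}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-in\varphi}\,\big|\sqrt n\,e^{i\varphi}e_i\big\rangle .
$$

Stirling's bound $e^nn!/n^n\le e\sqrt n$ then gives

$$
|\langle n_1|A|n_2\rangle|\le\zeta^2,\qquad\|P_0A|n_i\rangle\|\le\zeta .
\tag{21}
$$

**Reduction to one copy.** Change the copies from $g_+$ to $g_-$ one at a time, treating all the other copies as part of the laboratory. The changes in probability add, so it suffices to treat $m=1$.

**Part (a).** For small $\epsilon$, (15) with $\Lambda'=\Delta+1$ supplies the hypothesis of (21). Replace each operation $P_0\otimes M_0+(1-P_0)\otimes M_1$ by $1\otimes M_1$, starting with the earliest.

Just before the operation being replaced, the state has the form $A|g_\pm\rangle$. Its vacuum component has norm at most $\sqrt2\,\zeta$. The replacement therefore changes the final vector by at most $2\sqrt2\,\zeta$, and each of $p_\pm$ by at most $4\sqrt2\,\zeta$.

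After all the replacements, $p_+-p_-$ has the form $2\,{\rm Re}\langle n_1|A|n_2\rangle$, whose magnitude is at most $2\zeta^2$. Since $8\sqrt2<12$, this proves (19).

**Part (b).** The spectrum of $H$ consists of integers, so each energy operation can be written as

$$
1\otimes M_{E_*}+\sum_{E=0}^{E_*-1}\int_0^{2\pi}\frac{d\tau}{2\pi}\,e^{i\tau(H-E)}\otimes(M_E-M_{E_*}).
$$

This is a combination of time translations, multiplied by laboratory contractions, with total weight at most $2E_*+1$.

The operator whose expectation value is $p_\pm$ contains $2K$ such factors. Expand all of them and move the translations to the right, where they multiply $|n_2\rangle$ by a phase. Each term is then a contraction built from the laboratory and from $2K+1$ translates of the band. Appendix A verifies the hypothesis of (21) for any such union of bands. Summing the weights proves (20).

## 5 Conclusion and discussion

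**Main result.** Observers near the boundary can remove an unknown quantum state from the bulk using one copy, weak couplings and repeated measurements of the energy. At fixed cutoff, the optimal number of rounds for a low-energy protocol is $\Theta(\epsilon^{-(2\Delta-d+1)}/\delta)$.

**Implications for identifying the state.** The states $|g_\pm\rangle$ are orthogonal to the vacuum and have the same definite energy. So the preliminary step of [1] is not triggered, and energy measurements on unmanipulated copies say nothing about the sign. What remains of that protocol is one vacuum test per copy. By (19), for a narrow band it needs $e^{\Omega(\Lambda)}$ copies.

Our protocol needs fewer copies even when a full classical description is required. The one-particle partition function is $e^{-\beta\Delta}(1-e^{-\beta})^{-d}\le\beta^{-d}$. It follows that $\log\dim\mathcal H_\Lambda\le\beta\Lambda+C\beta^{-d}$, and optimizing over $\beta$ gives $C\Lambda^{d/(d+1)}$. Tomography of a mixed state to fixed accuracy in trace distance takes $O(\dim^2)$ copies [16]. Extraction followed by tomography therefore identifies any pure or mixed state to fixed accuracy with $\exp[O(\Lambda^{d/(d+1)})]$ copies.

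**Dependence on distance.** The annulus lies at a proper distance $\rho\simeq\log(1/\epsilon)$ from the center of AdS, so the optimal cost is proportional to $e^{(2\Delta-d+1)\rho}$. This makes the suppression anticipated in [6] precise for low-energy protocols in AdS. The suppression sets the number of rounds, but it does not limit the final fidelity, and the exponent does not grow with the number of particles.

**Implications for black holes.** If the assumptions of section 3.3 hold nonperturbatively, Result 2 applies to black hole microstates, and the detector need not resolve their exponentially small spacing. The number of rounds is polynomial in the energy if $1/\gamma$ is. We have not bounded $\gamma$ for black holes, and we make no claim about the complexity of the decoder $W_k$.

**Possible obstructions to the protocol.** Results 1, 3 and 4 are statements about the leading-order Fock space. All four results take the operations of section 2 as given, and two of these deserve comment.

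First, measuring the energy with unit resolution shifts the bulk time relative to the boundary by an uncertain amount of order one. Our protocol relies on this back-action, so it lies outside the regime of small time shifts studied in [7]. Marolf has argued that fast and accurate energy measurements may take one beyond smooth semiclassical metrics [8]. This concern applies to [1] as well, and we have not resolved it.

Second, the observers need repeated access to the same annulus. Suppose instead that each band unitary had to come from a boundary source in its own subinterval of width $\epsilon_r$, with $\sum_r\epsilon_r\le\epsilon$. Then $K\eta^2$ in (18) would be replaced by $C'\sum_r\epsilon_r^{2\nu+1}\le C'\epsilon^{2\nu+1}$, and low-energy extraction would be impossible for small $\delta$.

## Appendix A: Low modes and narrow bands

Let $p$ project onto the low modes under consideration. Since $p$ and $Q$ are both real-orthogonal projectors, $\|Qp\|=\|pQ\|$. So it suffices to bound $\|pc\|/\|c\|$ for $c\in\mathcal C$. We may treat each harmonic $s$ separately.

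**One band.** Let $f$ be real, smooth and supported in $|t|\le\epsilon/2$, with $\epsilon\le1/(4\Lambda')$. Since $|\hat f|$ is even, it attains its maximum $M$ at some $\omega_*\ge0$.

Bernstein's inequality [17] states that a bounded function with Fourier spectrum in $[-\epsilon/2,\epsilon/2]$ has derivative bounded by $\epsilon/2$ times its supremum. Thus $|\hat f|\ge M/2$ on $[\omega_*+\frac1{2\epsilon},\omega_*+\frac1\epsilon]$.

If the harmonic contains a low mode, this interval lies above $\omega_{0\ell}$. It therefore contains at least $J=\lfloor1/4\epsilon\rfloor\geq 1/8\epsilon$ of the frequencies $\omega_{n\ell}$. By (2),

$$
\|c\|^2\ge\frac{M^2}{C}\sum_{j=1}^Jj^{2\nu}\ge\frac{M^2}{C\,\epsilon^{2\nu+1}} .
$$

On the other hand, $\|pc\|^2\le C'M^2$. This proves (15).

**Several bands.** Let $\Delta$ be an integer, and let $\omega_j=\Delta+1+2j$ be the $\ell=1$ frequencies. Let $f$ be real and supported in $2K+1$ translates of the band. On $[0,\pi)$ define

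$$
\tilde f(t)=\sum_{r\in\mathbb Z}(-1)^{r\omega_0}f(t+r\pi).
$$

Its support has measure at most $b=(2K+1)\epsilon\le1/(2\Delta)$. For $\omega\in\omega_0+2\mathbb Z$ we have $\hat f(\omega)=\int_0^\pi\tilde fe^{i\omega t}dt$, so $|\hat f(\omega)|^2\le b\|\tilde f\|^2$.

The lattice $\omega_0+2\mathbb Z$ consists of the points $\pm\omega_j$ with $j\geq0$, together with $\Delta$ further points. Parseval's identity gives

$$
\pi\|\tilde f\|^2\le2\sum_{j\ge0}|\hat f(\omega_j)|^2+\Delta b\,\|\tilde f\|^2 .
$$

Hence $\|\tilde f\|^2\le\sum_j|\hat f(\omega_j)|^2$. Since $G_{j1}$ is nondecreasing in $j$,

$$
G_{01}|\hat f(\omega_0)|^2\le b\,\|c\|^2\le\tfrac12\|c\|^2 ,
$$

wherever the bands are placed. This is the hypothesis of (21).

## Appendix B: Operators that commute with the band

Let $Y=\Pi Y\Pi$ be Hermitian. Regard it as a finite-rank operator on the Fock space of the $J$ modes with frequency at most $\Lambda'$. It has the Weyl expansion [18]

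$$
Y=\int\frac{d^{2J}z}{\pi^J}\,\chi_Y(z)D(z),\qquad\chi_Y(z)={\rm Tr}\,[YD(-z)].
$$

The function $\chi_Y$ is a Gaussian times a polynomial of bounded degree. So $\int(1+\|z\|^2)|\chi_Y|\le C'\|Y\|$. Define

$$
B(Y)=\int\frac{d^{2J}z}{\pi^J}\,\chi_Y(z)\,D(z-Qz).
$$

This operator commutes with the band and has norm at most $C'\|Y\|$. It is Hermitian because $\chi_Y(z)^*=\chi_Y(-z)$.

The Weyl relations give $D(z-Qz)=e^{i\vartheta}D(z)D(-Qz)$, with $|\vartheta|\le\eta\|z\|^2$. The particle number is bounded on the range of $\Pi$, so $\|(D(-Qz)-1)\Pi\|\le C'\eta\|z\|$. Integrating against $|\chi_Y|$, we find

$$
\|(B(Y)-Y)\Pi\|\le C'\eta\,\|Y\| .
\tag{22}
$$

For small $\epsilon$, the linear map $Y\mapsto\Pi B(Y)\Pi$ on Hermitian matrices is therefore within $\frac12$ of the identity. So there is a Hermitian $Y'$ with $\|Y'\|\le2\|Y\|$ and $\Pi B(Y')\Pi=Y$. Applying (22) to $Y'$ shows that $B=B(Y')$ satisfies (17).
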